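\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\bp}{{\bar P}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Pon}{\mathsf{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dr}{\mathbf{d}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\range}{range}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{A short proof that the two singular Dirac reductions agree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jotz and Ratiu used isotropy type manifolds to construct Dirac structures on
the strata of the orbit space of a proper Dirac action, and identified them
with those obtained from descending sections. We derive the construction and
the identification together from one inclusion of a Lagrangian subspace in an
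isotropic one. The proof uses no earlier reduction theorem and works under a
weaker hypothesis.

\noindent\textbf{AMS Classification:} Primary: 53D17, 70H45.
Secondary: 57S20, 70G65.

\noindent\textbf{Keywords:} Dirac manifold, isotropy type, orbit space,
singular reduction.
\end{abstract}

\maketitle

\section{Introduction}

Dirac structures, due to Courant and Weinstein \cite{CoWe88,Courant90}, put
two-forms, Poisson bivectors and foliations on a common footing. Their
reduction by a group of symmetries is treated in
\cite{BlvdS01,BuCaGu07,JoRaZa12} when the quotient is a manifold, and in
\cite{BlRa04,JoRaSn11,JoRa11,JoRa13} when it is singular. General criteria for
passing to a quotient of a submanifold were recently given in \cite{AAFM26}.

Let a Lie group $G$ act properly on $M$, preserving a Dirac structure $\D$.
There are two ways to reduce $\D$ to a stratum $\bp$ of $M/G$. Jotz, Ratiu and
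\'Sniatycki \cite{JoRaSn11} push forward the descending sections of $\D$.
Assuming that these span a certain distribution $\Delta\subseteq\D$, they prove
that the result $\D_\bp$ is a Dirac structure.

The other way goes back, for Poisson manifolds, to Fernandes, Ortega and Ratiu
\cite{FeOrRa09}. One pulls $\D$ back to a component $Q$ of an isotropy type
manifold and then divides by the group $N_Q$ preserving $Q$. Jotz and Ratiu
\cite[Theorems 5, 8 and 10]{JoRa11} proved that the pullback is a Dirac
structure, that it descends to $Q/N_Q$ if $\Delta$ is smooth, and that the two
methods agree if $\Delta$ is spanned by its descending sections. Their proof
establishes a constant rank property on $Q$ in order to apply the regular
reduction theorem of \cite{JoRaZa12}. It then invokes the singular reduction
theorem of \cite{JoRaSn11}, and shows that $\D_\bp$ is contained in the
structure coming from $Q$.

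The goal of this note is a shorter proof of these three theorems. The idea is
to prove the \emph{opposite} inclusion, and to prove it first. The space coming
from a point of $Q$ is Lagrangian by linear algebra, while $\D_\bp$ is smooth
and isotropic by its definition. If the former lies in the latter, they are
equal, and each acquires the property it was missing. The inclusion itself
takes a few lines. So the constant rank lemma and both reduction theorems drop
out of the argument, and the theorem of \cite{JoRaSn11} that $\D_\bp$ is a Dirac
structure becomes a consequence. Only the smoothness of $\Delta$ is needed, and
an example shows that this is strictly weaker than the earlier hypothesis.

The tools are not new. Averaging sections in a tube is taken from
\cite{JoRaSn11,JoRa11,JoRa13}, and the proof of Theorem~\ref{thm:Q} is that of
\cite{JoRa11} without the Riemannian metric. The use of covectors fixed by the
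isotropy group comes from the Poisson case \cite[Section 2]{FeOrRa09}; see also
\cite{Xu03} for involutions. Apart from basic definitions, we assume only the
standard facts on proper actions listed in Section~\ref{sec:orbits}.

\subsubsection*{Notation and conventions}
As in \cite{JoRa11}, manifolds are paracompact, $G$ is connected, and Dirac
structures need not be integrable. Sections and functions are smooth and may be
local. Invariant and descending ones are defined on $G$-invariant open sets.
A superscript $H$ denotes the set of points fixed by $H$.

\section{Preliminaries on distributions and Dirac structures}

\subsection{Distributions and Dirac structures}
Give $\Pon_M:=TM\oplus T^*M$ the pairing and the bracket
\[
\langle(X,\alpha),(Y,\beta)\rangle=\alpha(Y)+\beta(X),\qquad
[(X,\alpha),(Y,\beta)]=([X,Y],\pounds_X\beta-\mathbf i_Y\dr\alpha).
\]
A \emph{distribution} $\E\subseteq\Pon_M$ is a family of linear subspaces
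$\E(m)\subseteq\Pon_M(m)$. It is \emph{smooth} if each of its elements is a
value of a section of $\E$. A subspace $L$ is \emph{isotropic} if
$L\subseteq L^\perp$ and \emph{Lagrangian} if $L=L^\perp$. A \emph{Dirac
structure} is a Lagrangian subbundle $\D\subseteq\Pon_M$, or equivalently a
smooth distribution with Lagrangian fibers. It is \emph{integrable} if its
sections are closed under the bracket, that is, if
\[
\Upsilon(\sigma^1,\sigma^2,\sigma^3):=\langle[\sigma^1,\sigma^2],\sigma^3\rangle
\]
vanishes on sections of $\D$. On such sections $\Upsilon$ is a tensor
\cite{Courant90}.

\subsection{Backward and forward images}
Let $\phi:N\to M$ be smooth. For $(v,\alpha)\in\Pon_N(n)$ and
$(w,\beta)\in\Pon_M(\phi(n))$, write $(v,\alpha)\sim_\phi(w,\beta)$ if
$w=T_n\phi(v)$ and $\alpha=\beta\circ T_n\phi$. The operations defining the
pairing and the bracket are natural, so for sections
\begin{equation}\label{natural}
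\tau^i\sim_\phi\sigma^i\ \ (i=1,2,3)\quad\Longrightarrow\quad
\Upsilon(\tau^1,\tau^2,\tau^3)=\Upsilon(\sigma^1,\sigma^2,\sigma^3)\circ\phi
\end{equation}
(compare \cite[Lemma 2.2]{StXu08}). The \emph{backward image} $\phi^*L$ of a
subspace $L\subseteq\Pon_M(\phi(n))$ consists of the elements of $\Pon_N(n)$
related to an element of $L$. The \emph{forward image} $\phi_*L$ of a subspace
$L\subseteq\Pon_N(n)$ is defined symmetrically. The next fact is classical; see
\cite[Section 5]{Bursztyn}.

\begin{lemma}\label{lem:linear}
Backward images under immersions and forward images under submersions take
Lagrangian subspaces to Lagrangian subspaces.
\end{lemma}

\begin{proof}
If $L=L^\perp$ and $C^\perp\subseteq C$, then
$(L\cap C+C^\perp)^\perp=(L+C^\perp)\cap C=L\cap C+C^\perp$. Hence $L\cap C$ has
Lagrangian image in $C/C^\perp$. Take $C=\range T_n\phi\oplus T^*_{\phi(n)}M$ in
the first case and $C=T_nN\oplus\range(T_n\phi)^*$ in the second.
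\end{proof}

\section{Proper actions and their orbit types}

\subsection{Tubes and strata}\label{sec:orbits}
Let $G$ act properly on $M$, with orbit map $\pi:M\to M/G$, and fix an isotropy
subgroup $H$. It is compact. Let $M_H$ and $M_{(H)}$ be the sets of points
whose isotropy subgroup is, respectively, equal to $H$ and conjugate to $H$.
Fix a connected component $Q$ of $M_H$, with inclusion $\iota:Q\to M$. Let $P$
be the component of $M_{(H)}$ containing $Q$, and set
\[
\bp:=\pi(P),\qquad p:=\pi|_Q:Q\to\bp,\qquad N_Q:=\{g\in G\mid gQ=Q\}.
\]
We use the following facts from \cite[Chapter 2]{DuKo00} and
\cite[Chapter 2]{OrRa04}.
\begin{enumerate}
\item[(F1)] (Tube theorem.) Each $m\in M_H$ has an invariant open neighborhood
$U$ equivariantly diffeomorphic to $G\times_HB$, with $m=[e,0]$. Here $B$ is an
open ball about $0$, as small as we wish, in an orthogonal representation $W$ of
$H$. Moreover, $M_{(H)}\cap U=G\times_HB^H=G/H\times B^H$.
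\item[(F2)] $Q$ and $P$ are embedded submanifolds, and $T_mQ=(T_mM)^H$ for
$m\in Q$.
\item[(F3)] $Q/N_Q$ and $\bp=P/G$ are manifolds for which the projections
$q_Q:Q\to Q/N_Q$ and $\pi_P:P\to\bp$ are submersions.
\end{enumerate}
Define $\Phi:Q/N_Q\to\bp$ by $\Phi\circ q_Q=p$. The following lemma is also
standard, but we prove it because its first part belongs to the comparison
theorem.

\begin{lemma}\label{lem:stratum}
\textup{(a)} $P=G\cdot Q$ and $\Phi$ is a diffeomorphism. In particular, $p$ is
a surjective submersion.

\textup{(b)} If $m\in Q$ and $\bar f$ is a function on $\bp$ defined near
$p(m)$, there is an invariant function $f$ on a tube $U$ at $m$ with
$f=\bar f\circ\pi$ on $P\cap U$.
\end{lemma}

\begin{proof}
(a) An element of $G$ taking one point of $M_H$ to another normalizes $H$, so it
permutes the components $Q'$ of $M_H$. Therefore $\Phi$ is injective, and the
connected sets $G\cdot Q'$ partition $M_{(H)}$. They are open in $M_{(H)}$ by
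(F1), since $[e,B^H]$ is a connected subset of $M_H$. Thus $P=G\cdot Q$ and
$\Phi$ is onto. It is smooth because $p$ is. By (F1), $b\mapsto\pi([e,b])$,
$b\in B^H$, parametrizes $\bp$ near $p(m)$. In this chart $\Phi^{-1}$ is the
smooth map $b\mapsto q_Q([e,b])$.

(b) Take $B$ small and set $f([g,b]):=\bar f(\pi([e,\pr b]))$, where
$\pr:W\to W^H$ is the orthogonal projection.
\end{proof}

By (b), the smooth structure of $\bp$ is also the one it has as a stratum of
$M/G$.

\subsection{Averaging}
The action lifts to $\Pon_M$. For $m\in Q$, let $A:=\int_Hh\,dh$ be the average
over $H$ on $\Pon_M(m)$, for the normalized Haar measure. It projects onto the
$H$-fixed elements and preserves every $H$-invariant subspace. By (F2), $A$
projects $T_mM$ onto $T_mQ$, and on covectors $A\alpha=\alpha\circ A$. Hence
\begin{equation}\label{fixed}
A\alpha\text{ is the only $H$-fixed covector that agrees with $\alpha$ on }T_mQ.
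\end{equation}

\begin{lemma}\label{lem:extend}
Let $\E\subseteq\Pon_M$ be a smooth invariant distribution and let $m\in Q$.
Every $H$-fixed element of $\E(m)$ is the value at $m$ of an invariant section
of $\E$.
\end{lemma}

\begin{proof}
Choose a section $\tau$ of $\E$ through the given element, and a tube at $m$
whose slice $[e,B]$ lies in the domain of $\tau$. Set
\[
\sigma([g,b]):=g\cdot\int_Hh^{-1}\cdot\tau([h,b])\,dh .
\]
The integrand lies in the vector space $\E([e,b])$. The right-hand side is
smooth in $(g,b)$ and is unchanged under $(g,b)\mapsto(gk^{-1},kb)$, $k\in H$.
So $\sigma$ is an invariant section of $\E$, and $\sigma(m)=A\tau(m)=\tau(m)$.
\end{proof}

Let $\T_G$ be the distribution spanned by the invariant vector fields. Their
values on $Q$ are $H$-fixed, so (F2) and Lemma~\ref{lem:extend} for $\E=TM$ give
$\T_G|_Q=TQ$. In particular, each invariant section $\sigma=(X,\alpha)$ of
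$\Pon_M$ has a restriction
\[
\sigma_Q:=(X|_Q,\iota^*\alpha),\qquad \sigma_Q\sim_\iota\sigma .
\]

\subsection{Descending sections}
Let $\V$ be the distribution tangent to the orbits and let $\T:=\T_G+\V$. Let
$\V_G^\circ$ be spanned by the invariant one-forms that annihilate $\V$. A
section $\sigma=(X,\alpha)$ of $\Pon_M$ is \emph{descending} if $\alpha$ is such
a form and $[X,\Gamma(\V)]\subseteq\Gamma(\V)$. It induces a section
$\sigma_\bp=(X_\bp,\alpha_\bp)$ of $\Pon_\bp$, determined by
\begin{equation}\label{descend}
X_\bp\circ\pi_P=T\pi_P\circ X|_P,\qquad \pi_P^*\alpha_\bp=\alpha|_{TP}.
\end{equation}

Let us check that \eqref{descend} makes sense. The form $\alpha|_{TP}$ is basic.
For $\xi$ in the Lie algebra of $G$, the field
$\frac{d}{dt}(\exp t\xi)^*X=(\exp t\xi)^*[\xi_M,X]$ takes values in $\V$. As $G$
is connected, so does $g^*X-X$ for every $g\in G$. Averaging over $H$ gives
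$X(m)\in T_mQ+\V(m)\subseteq T_mP$ for $m\in Q$. Since $P=G\cdot Q$ and $X$ is
invariant modulo $\V$, it is tangent to $P$ and projects to $\bp$.

In \cite{JoRaSn11,JoRa11}, $\sigma_\bp$ is defined by pushing $\sigma$ to $M/G$
and restricting to $\bp$. This gives the same pair, since the push-forward is
characterized by the action of $X$ on invariant functions and by the values of
$\alpha$ on descending vector fields.

An invariant section $\sigma=(X,\alpha)$ of $\T\oplus\V_G^\circ$ is descending,
because the flow of $X$ commutes with the action and so preserves $\V$. For such
a section, \eqref{descend} gives
\begin{equation}\label{chain}
\sigma_Q\sim_\iota\sigma\qquad\text{and}\qquad\sigma_Q\sim_p\sigma_\bp .
\end{equation}

\section{Dirac structures on isotropy type manifolds and on strata}

From now on, $\D$ is a $G$-invariant Dirac structure on $M$.

\subsection{The Dirac structure on an isotropy type component}

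\begin{theorem}\label{thm:Q}
The spaces $\D_Q(m):=\iota^*(\D(m))$, $m\in Q$, form a Dirac structure on $Q$,
which is integrable if $\D$ is.
\end{theorem}

\begin{proof}
They are Lagrangian by Lemma~\ref{lem:linear}. An element of $\D_Q(m)$ has the
form $(v,\alpha|_{T_mQ})$ with $(v,\alpha)\in\D(m)$ and $v\in T_mQ$. By
Lemma~\ref{lem:extend}, $A(v,\alpha)=(v,A\alpha)$ is the value of an invariant
section $\sigma$ of $\D$. By \eqref{fixed}, the section $\sigma_Q$ of $\D_Q$
passes through the given element. So $\D_Q$ is smooth. If $\D$ is integrable,
then $\Upsilon$ vanishes on the sections $\sigma_Q$ by \eqref{natural}, and
hence on $\D_Q$.
\end{proof}

\subsection{Reduction and comparison}
Following \cite{JoRaSn11}, define the invariant distribution
$\Delta:=\D\cap(\T\oplus\V_G^\circ)$ and, for $\bar m\in\bp$, the vector space
\[
\D_\bp(\bar m):=\{\sigma_\bp(\bar m)\mid\sigma\text{ a descending section of
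$\D$ defined near }\pi^{-1}(\bar m)\}.
\]
The distribution $\D_\bp$ is smooth by construction. It is isotropic, since
\eqref{descend} gives
$\langle\sigma_\bp,\tau_\bp\rangle\circ\pi_P=\langle\sigma,\tau\rangle|_P=0$ for
descending sections $\sigma,\tau$ of $\D$. We need nothing else about it.

\begin{theorem}\label{thm:main}
Assume that $\Delta$ is smooth, as is the case if it is spanned by its
descending sections. Then:
\begin{enumerate}
\item[(a)] $\D_\bp$ is a Dirac structure on $\bp$;
\item[(b)] the spaces $(q_Q)_*(\D_Q(m))$ depend only on $q_Q(m)$ and form a
Dirac structure $q_Q(\D_Q)$ on $Q/N_Q$;
\item[(c)] the diffeomorphism $\Phi$ carries $q_Q(\D_Q)$ onto $\D_\bp$, so it is
both a forward and a backward Dirac map;
\item[(d)] both structures are integrable if $\D$ is.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $m\in Q$. By Lemma~\ref{lem:linear}, $L:=p_*(\D_Q(m))$ is Lagrangian. Let
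$(\bar v,\bar\alpha)\in L$. This means that some $(v,\alpha)\in\D(m)$ satisfies
\[
v\in T_mQ,\qquad T_mp(v)=\bar v,\qquad\alpha|_{T_mQ}=\bar\alpha\circ T_mp .
\]
Write $\bar\alpha=\dr\bar f_{p(m)}$ and extend $\bar f$ to an invariant function
$f$ by Lemma~\ref{lem:stratum}(b). The covector $\dr f_m$ is $H$-fixed and
agrees with $\alpha$ on $T_mQ$. So \eqref{fixed} gives
\[
(v,\dr f_m)=A(v,\alpha)\in\D(m).
\]
Since $v\in\T_G(m)$ and $\dr f_m\in\V_G^\circ(m)$, this is an $H$-fixed element
of $\Delta(m)$. By Lemma~\ref{lem:extend}, it is the value at $m$ of an
invariant section $\sigma$ of $\Delta$. This section is descending, and
$\sigma_\bp(p(m))=(\bar v,\bar\alpha)$ by \eqref{chain}, because $T_mp$ is onto.

Thus the Lagrangian space $L$ lies in the isotropic space $\D_\bp(p(m))$, which
forces
\begin{equation}\label{equal}
p_*(\D_Q(m))=\D_\bp(p(m))\qquad\text{for all }m\in Q.
\end{equation}
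The smooth distribution $\D_\bp$ therefore has Lagrangian fibers, which is (a).
As $p=\Phi\circ q_Q$ and $\Phi$ is a diffeomorphism, \eqref{equal} says that
$(q_Q)_*(\D_Q(m))$ is the fiber at $q_Q(m)$ of the Dirac structure
$\Phi^*\D_\bp$. This proves (b) and (c).

Finally, we have shown that any three elements of $\D_\bp(p(m))$ are values of
sections $\sigma^i_\bp$, where the $\sigma^i$ are invariant sections of
$\Delta\subseteq\D$. By \eqref{natural} and \eqref{chain},
\[
\Upsilon(\sigma^1_\bp,\sigma^2_\bp,\sigma^3_\bp)\circ p
=\Upsilon(\sigma^1_Q,\sigma^2_Q,\sigma^3_Q)
=\Upsilon(\sigma^1,\sigma^2,\sigma^3)\circ\iota .
\]
The right-hand side vanishes if $\D$ is integrable. With (c), this gives (d).
\end{proof}

\begin{remark}
In \cite{JoRa11}, $q_Q(\D_Q)$ is defined as the set of values of those sections
of $\Pon_{Q/N_Q}$ to which a section of $\D_Q$ is $q_Q$-related. This set is
contained in the pointwise forward image used above. It is all of it, because
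$\sigma_Q\sim_{q_Q}\Phi^*\sigma_\bp$ for the sections $\sigma$ in the proof.

The constant rank statement \cite[Lemma 6]{JoRa11} follows as well. The same
sections $\sigma_Q$ pass through every element of
$\D_Q\cap(TQ\oplus\range(Tp)^*)$, so the rank of this distribution is lower
semicontinuous. As the rank of an intersection of subbundles it is also upper
semicontinuous, and hence constant on $Q$.
\end{remark}

\begin{remark}
Smoothness of $\Delta$ is strictly weaker than being spanned by descending
sections, even for integrable $\D$. Let $G=\mathrm{SE}(2)$ act on
$M=\mathbb C^2$ by $(z,w)\mapsto(uz+a,uw)$, where $|u|=1$ and $a\in\mathbb C$.
This action is proper, and its orbits are the level sets of $|w|^2$. The real
plane field $F=\ker(\dr w-w^2\,\dr\bar z)$ is invariant and involutive, so
$\D=F\oplus F^\circ$ is an invariant integrable Dirac structure.

Where $w\ne0$, we have $\T=TM$, and $\V_G^\circ$ is spanned by $\dr|w|^2$, which
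does not annihilate $F$. Where $w=0$, we have $\T=F$ and $\V_G^\circ=0$. Hence
$\Delta=F\oplus0$ is smooth of rank two. A descending section of $\Delta$ is a
vector field $X=(\zeta,w^2\bar\zeta)$ for which
$X(|w|^2)=2|w|^2\operatorname{Re}(w\bar\zeta)$ is invariant. Then
$\operatorname{Re}(w\bar\zeta)$ is invariant, so its differential vanishes along
$w=0$, that is, $\zeta(z,0)=0$. Thus the descending sections vanish along $w=0$
and do not span $\Delta$.
\end{remark}

\end{document}
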